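\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Asym}{\mathbb A}
\newcommand{\Bsym}{\mathbb B}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Zcal}{\mathcal Z}
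\newcommand{\Zbar}{\overline{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\weakA}{\rightharpoonup_{\mathcal A}}
\newcommand{\ho}{\mathrm{hom}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks

\title[Sharp conditions for $\Gamma$-compactness in the $\mathcal A$-free setting]{Necessary and sufficient conditions for $\Gamma$-compactness\\ and stochastic homogenization in the $\mathcal A$-free setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homogeneous constant-coefficient operators $\Acal$, of any order, for which integral functionals with $p$-growth on $\Acal$-free fields are compact under $\Gamma$-convergence. For integrands that are equicontinuous along a subspace $W$, compactness holds if and only if $\Acal$ has constant rank and $W$ together with the wave cone spans the whole space. If the constraint is only imposed asymptotically, compactness holds with no hypothesis on the rank or on continuity. For constant-rank operators we obtain stochastic homogenization of all Carath\'eodory integrands with $p$-growth, with the classical cell formula. Finally, we characterize the operators for which stochastic homogenization on convex domains always leads to an integral functional.
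\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gradients, linearized strains, equilibrated stresses, and static electromagnetic fields are examples of $\Acal$-free fields, that is, of functions $u\in L^p(D;\R^d)$ solving a linear system
\begin{equation}\label{eq:constraint}
\Acal u:=\sum_{|\alpha|=m}A^\alpha\partial^\alpha u=0\quad\text{in }D,
\end{equation}
with $D\subset\R^N$ bounded and open and $A^\alpha\in\R^{l\times d}$. Their study goes back to Murat and Tartar \cite{Mur,Tar}. The variational theory has mostly been developed under the assumption that the symbol of $\Acal$ has constant rank. Under this assumption, lower semicontinuity was characterized by Fonseca and M\"uller \cite{FM}, relaxation and periodic homogenization were treated by Braides, Fonseca, and Leoni \cite{BFL}, and potentials were constructed by Rai\c t\u a \cite{Rai}. Much less is known without it; see \cite{CR} for recent progress.

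Dal Maso, Ferreira, and Fonseca \cite{DFF} considered arbitrary sequences
\begin{equation}\label{eq:Fk}
F_k(u,D):=\int_Df_k(x,u(x))\,dx
\end{equation}
with uniform $p$-growth, $1<p<\infty$. They assume that $m=1$, that $\Acal$ has constant rank, and that the $f_k$ satisfy a uniform $p$-Lipschitz condition in the second variable. Their main theorem states that a subsequence $\Gamma$-converges, on $\Acal$-free fields and for the weak topology of $L^p$, to an integral functional whose integrand does not depend on $D$. Under the same hypotheses they prove stochastic homogenization, which for gradients goes back to \cite{DMM,MM}.

\medskip\noindent\textbf{Aim and main compactness theorem.}
We find the exact range of validity of this compactness theorem. Let $\Lambda$ be the wave cone of $\Acal$ and let $W$ be a subspace of $\R^d$. We consider measurable integrands with uniform $p$-growth that are equicontinuous, in an integral sense, only in the directions of $W$ (Definition~\ref{def:equi}). For operators of any order, Theorem~\ref{thm:main} states that
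\begin{equation}\label{eq:iff}
\text{compactness holds in this class}\iff
\Acal\text{ has constant rank and }W+\spn\Lambda=\R^d.
\end{equation}
For $W=\R^d$ this contains the theorem of \cite{DFF} and shows that its rank hypothesis is necessary for every single operator. For $W=\{0\}$ it says that, among constant-rank operators, all continuity assumptions can be dropped precisely when $\spn\Lambda=\R^d$. When the right-hand side of \eqref{eq:iff} fails, the $\Gamma$-limits need not even be subadditive with respect to $D$.

Nonlocal limits were known for particular constraints with oscillating coefficients \cite{DF} and in dimension reduction \cite{KK}. The constant-rank property was also known to be necessary for the $L^p$ estimate of the projection onto $\Acal$-free fields \cite{GR}. That estimate is a tool in the proofs of compactness, whereas \eqref{eq:iff} concerns the conclusion itself.

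\medskip\noindent\textbf{Strategy of the proof.}
As in \cite{ADZ,DFF}, we first drop the constraint and use a norm that controls $\Acal u$ in $W^{-m,p}$. In this topology we prove compactness and integral representation for \emph{every} operator and \emph{every} sequence of measurable integrands with uniform $p$-growth (Theorem~\ref{thm:unc}). For $m=1$ and constant rank, this is proved in \cite{DFF} for $p$-Lipschitz integrands and, by an argument due to Babadjian, for Carath\'eodory integrands when $\spn\Lambda=\R^d$. Our proof builds the limit directly from penalized minimum problems on dyadic cubes. These are a variant of the problems with relaxed constraint used in \cite{DFF}.

To restore the constraint, we combine the truncation and projection method of \cite{FM} with the potentials of \cite{Rai}. This changes a recovery sequence by a small error, which is not harmless when the integrands are not equicontinuous. We cancel the component of the error in $\spn\Lambda$ exactly, outside a small set, by a Lusin-type lemma modelled on Alberti's theorem for gradients \cite{Alb}. For a class of first-order operators, a result of this type is due to De Masi and Gasparetto \cite{DG}.

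For the necessity of constant rank, we show that the amplitude of an $\Acal$-free wave, oscillating at a frequency where the rank drops, must solve an additional differential equation. This is an instance of H\"ormander's localization at infinity \cite[Section~10.2]{Hor}. The necessity of the condition on $W$ follows from unique continuation.

\medskip\noindent\textbf{Stochastic homogenization.}
For constant-rank operators of any order, we prove almost sure homogenization of every stationary Carath\'eodory integrand with $p$-growth, with no Lipschitz condition and no condition on $\Lambda$ (Theorem~\ref{thm:stoch}). In \cite{DFF} the homogenized integrand is a double limit of problems with a relaxed constraint. We show that it is a single limit of minimum values over exactly $\Acal$-free fields, which may be taken periodic or compactly supported.

\medskip\noindent\textbf{The operators for which homogenization is local.}
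Let $L$ be the smallest subspace of $\R^N$ such that all $\Acal$-free fields are locally constant along $L^\perp$; if $m\ge2$, then $L=\R^N$. Theorem~\ref{thm:char} states that stochastic homogenization on convex domains always produces an integral functional if and only if the symbol has constant rank on $L\setminus\{0\}$. For example, if $N=2$, both compactness and homogenization fail for $\Acal u=(\partial_2u_1,\partial_1u_2)$, while only compactness fails for $\Acal u=\partial_1u$.

We do not treat the case $p=1$, nor operators with variable coefficients.

\section{Notation and preliminaries}

We fix $N,d,l,m\in\N$ and conjugate exponents $p,q\in(1,\infty)$. The family of nonempty bounded open subsets of $\R^N$ is denoted by $\Ocal$. Cubes are open, with sides parallel to the axes; $Q_r(x)$ has center $x$ and side $r$, and $B_r$ is the open ball with center $0$ and radius $r$. We write $\langle u\rangle_D$ for the mean value of $u$ on $D$, and $\|\cdot\|_p$ for the $L^p$ norm when the domain is clear. Compactly supported functions are extended by zero. Subsequences are not relabeled.

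The symbol, the formal adjoint, and the wave cone of the operator \eqref{eq:constraint} are
\[
\Asym(\zeta):=\sum_{|\alpha|=m}\zeta^\alpha A^\alpha,\qquad
\Acal^*\psi:=(-1)^m\sum_{|\alpha|=m}(A^\alpha)^T\partial^\alpha\psi,\qquad
\Lambda:=\bigcup_{\zeta\ne0}\ker\Asym(\zeta),
\]
and we set $V:=\spn\Lambda$. We say that $\Acal$ has \emph{constant rank} if $\rank\Asym(\zeta)$ does not depend on $\zeta\in\R^N\setminus\{0\}$. This is assumed only where stated.

For $D\in\Ocal$, let $\ker\Acal_D$ be the set of $u\in L^p(D;\R^d)$ solving \eqref{eq:constraint} in the sense of distributions. The space $W^{-m,p}(D)$ is the dual of $W^{m,q}_0(D)$, the latter being normed by $\|\nabla^m\psi\|_q$. We set
\[
\|u\|_D^{\Acal}:=\|u\|_{W^{-1,p}(D)}+\|\Acal u\|_{W^{-m,p}(D)}.
\]
We write $w_k\weakA0$ in $D$ if $w_k\weakly0$ in $L^p(D;\R^d)$ and $\Acal w_k\to0$ in $W^{-m,p}(D)$. For bounded sequences in $L^p$, this is equivalent to $\|w_k\|^{\Acal}_D\to0$ by Rellich's theorem.

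We use two spaces of test fields. The first is
\[
\Zcal(D):=\{z\in C_c^\infty(D;\R^d):\ \Acal z=0,\ \langle z\rangle_D=0\},
\]
whose closure in $L^p(D;\R^d)$ is denoted by $\Zbar(D)$. Elements of $\Zbar(D)$, extended by zero, are $\Acal$-free in $\R^N$. They take values in $V$, as one sees from the Fourier transform. The second, for a cube $Q$, is the space $\Ucal(Q)$ of $Q$-periodic fields in $L^p_{\rm loc}(\R^N;\R^d)$ that are $\Acal$-free in $\R^N$ and have mean value zero. A continuous function $g$ with $p$-growth is \emph{$\Acal$-quasiconvex} if $g(\xi)\le\langle g(\xi+w)\rangle_Q$ for all $\xi\in\R^d$ and $w\in\Ucal(Q)$. The choice of $Q$ is irrelevant.

\begin{definition}\label{def:F}
Let $\Fcal$ be the class of functions $f\colon\R^N\times\R^d\to[0,\infty)$ that are measurable for the product of the Lebesgue and Borel $\sigma$-algebras and satisfy, for some $c_0\ge1$,
\begin{equation}\label{eq:growth}
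\tfrac1{c_0}|\xi|^p-c_0\le f(x,\xi)\le c_0(1+|\xi|^p)\quad\text{for all }x,\xi.
\end{equation}
A sequence in $\Fcal$ is \emph{admissible} if \eqref{eq:growth} holds with a common $c_0$. The functional associated with $f$ as in \eqref{eq:Fk} is denoted by $F$, and $F^{\Acal}(\cdot,D)$ is the restriction of $F(\cdot,D)$ to $\ker\Acal_D$.
\end{definition}

\begin{definition}\label{def:equi}
Let $W$ be a subspace of $\R^d$. For an admissible sequence $(f_k)$ set
\[
\varpi_k(D,R,\delta):=\sup\int_D|f_k(x,a(x)+e(x))-f_k(x,a(x))|\,dx,
\]
where the supremum is over all measurable $a\colon D\to\R^d$ and $e\colon D\to W$ with $|a|\le R$ and $|e|\le\delta$. We say that $(f_k)$ is \emph{equicontinuous along $W$} if $\lim_{\delta\to0}\limsup_k\varpi_k(D,R,\delta)=0$ for all $D\in\Ocal$ and $R>0$.
\end{definition}

The condition is void for $W=\{0\}$. It holds with $W=\R^d$ under the $p$-Lipschitz condition
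\begin{equation}\label{eq:lip}
|f_k(x,\xi)-f_k(x,\eta)|\le c_1(1+|\xi|^{p-1}+|\eta|^{p-1})|\xi-\eta|,
\end{equation}
and in particular for admissible sequences that are convex in $\xi$.

\begin{remark}\label{rem:gamma}
The $\Gamma$-convergence of $F_k^{\Acal}(\cdot,D)$ always refers to the weak topology of $L^p$ on $\ker\Acal_D$. By \eqref{eq:growth}, it coincides with $\Gamma$-convergence for a metric and has the usual sequential characterization \cite[Chapter~8]{DM}. In particular, to prove the upper bound at $u$ it suffices to show the following: for every $\delta>0$, every subsequence has a further subsequence along which there are $u_k\weakly u$ in $\ker\Acal_D$ with $\limsup_kF_k(u_k,D)\le F(u,D)+\delta$.
\end{remark}

\section{$\Gamma$-convergence without the constraint}\label{sec:unc}

In this section $\Acal$ is arbitrary. We measure the distance between fields by the following seminorm.

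\begin{definition}
For $D\in\Ocal$ and $z\in L^p(D;\R^d)$ we set
\begin{gather*}
[z]_D:=\sup\Big\{\int_Dz\cdot\Acal^*\psi\,dx:\ \psi\in C^\infty(\R^N;\R^l),\ \|\nabla^m\psi\|_{L^q(D)}\le1\Big\},\\
\Ncal_D(z):=\big([z]_D^p+|D|\,|\langle z\rangle_D|^p\big)^{1/p}.
\end{gather*}
For $f\in\Fcal$, $\lambda\in\N$, and $u\in L^p(D;\R^d)$ we set
\[
M_\lambda(f,u,D):=\inf\big\{F(v,D)+\lambda\,\Ncal_D(v-u)^p:\ v\in L^p(D;\R^d)\big\}.
\]
\end{definition}

\begin{remark}\label{rem:M}
Clearly $\|\Acal z\|_{W^{-m,p}(D)}\le\Ncal_D(z)\le C\|z\|_{L^p(D)}$, with $C$ independent of $D$. If $D_1,\dots,D_n$ are disjoint open subsets of $D$ and $z=0$ a.e.\ outside their union, H\"older's inequality gives
\begin{equation}\label{eq:Nsub}
\Ncal_D(z)^p\le\sum_i\Ncal_{D_i}(z)^p.
\end{equation}
Hence, if the sets $D_i$ cover almost all of $D$,
\begin{equation}\label{eq:Msub}
M_\lambda(f,u,D)\le\sum_iM_\lambda(f,u,D_i).
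\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:Mlip}
\big|M_\lambda(f,u,D)^{1/p}-M_\lambda(f,u',D)^{1/p}\big|\le C\lambda^{1/p}\|u-u'\|_{L^p(D)}.
\end{equation}
We also have $M_\lambda(f,u,D)\le F(u,D)$. For constant $u=\xi$, this and Jensen's inequality yield
\begin{equation}\label{eq:Mgrowth}
\inf_{\eta\in\R^d}\big(\tfrac1{c_0}|\eta|^p-c_0+\lambda|\eta-\xi|^p\big)\le\frac{M_\lambda(f,\xi,D)}{|D|}\le c_0(1+|\xi|^p).
\end{equation}
\end{remark}

For a.e.\ $x\in\R^N$, let $Q^j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$.

\begin{theorem}\label{thm:unc}
Every admissible sequence $(f_k)$ has a subsequence along which
\begin{equation}\label{eq:mu}
\mu_\lambda(\xi,Q):=\lim_{k\to\infty}M_\lambda(f_k,\xi,Q)
\end{equation}
exists for all $\lambda\in\N$, $\xi\in\R^d$, and dyadic cubes $Q$. For every such subsequence there is $f\in\Fcal$, lower semicontinuous in $\xi$, such that
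\begin{equation}\label{eq:formula}
f(x,\xi)=\sup_{\lambda\in\N}\,\lim_{j\to\infty}\frac{\mu_\lambda(\xi,Q^j(x))}{|Q^j(x)|}\quad\text{for a.e.\ }x\text{ and every }\xi,
\end{equation}
and, for every $D\in\Ocal$, the functionals $F_k(\cdot,D)$ $\Gamma$-converge to $F(\cdot,D)$ on $L^p(D;\R^d)$ with respect to $\|\cdot\|^{\Acal}_D$.
\end{theorem}

The proof uses the following cut-off lemma, which will be needed again in Section~\ref{sec:free}.

\begin{lemma}\label{lem:cut}
Let $w_k\weakA0$ in $D$, let $\theta\in C_c^\infty(D)$, and let $Q$ be a cube containing $\supp\theta$. Then $\Ncal_Q(\theta w_k)\to0$.
\end{lemma}

\begin{proof}
The mean values tend to $0$ by weak convergence. Let $\psi_k$ be smooth with $\|\nabla^m\psi_k\|_{L^q(Q)}\le1$. After subtracting polynomials of degree less than $m$, we may assume that $(\psi_k)$ is bounded in $W^{m,q}(Q)$. Then $(\theta\psi_k)$ is bounded in $W_0^{m,q}(D)$. The function $r_k:=\theta\Acal^*\psi_k-\Acal^*(\theta\psi_k)$ involves only derivatives of $\psi_k$ of order less than $m$, so $(r_k)$ is relatively compact in $L^q$. Therefore
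\[
\int_Q\theta w_k\cdot\Acal^*\psi_k\,dx=\langle\Acal w_k,\theta\psi_k\rangle+\int_Dw_k\cdot r_k\,dx\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
A diagonal argument gives \eqref{eq:mu} for $\xi\in\Q^d$, and \eqref{eq:Mlip} extends it to all $\xi$.

\medskip
\textit{Step 1 (The integrand).} Set $g_{\lambda,j}(x,\xi):=\mu_\lambda(\xi,Q^j(x))/|Q^j(x)|$. By \eqref{eq:Msub} and \eqref{eq:Mgrowth}, the sequence $(g_{\lambda,j}(\cdot,\xi))_j$ is a bounded submartingale on each dyadic cube, so it converges a.e. By \eqref{eq:Mlip}, the functions $g_{\lambda,j}(x,\cdot)^{1/p}$ are Lipschitz with constant $C\lambda^{1/p}$. Hence, for $x$ outside a null set, $g_\lambda(x,\xi):=\lim_jg_{\lambda,j}(x,\xi)$ exists for all $\lambda$ and $\xi$. It is continuous in $\xi$ and nondecreasing in $\lambda$. We set $g_\lambda(x,\xi):=|\xi|^p$ on the null set and define $f:=\sup_\lambda g_\lambda$. This function is measurable and lower semicontinuous in $\xi$, and it satisfies \eqref{eq:growth} by \eqref{eq:Mgrowth}.

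\medskip
\textit{Step 2 (Sums over cubes).} Fix $D\in\Ocal$ and $u\in L^p(D;\R^d)$. Let $\Qcal_j$ be the family of dyadic cubes of side $2^{-j}$ with closure in $D$, and let $D_j$ be their union. Let $u_j:=\langle u\rangle_Q$ on each $Q\in\Qcal_j$ and $u_j:=u$ elsewhere. Then $u_j\to u$ in $L^p$ and $|D\setminus D_j|\to0$. By the Lipschitz estimate and dominated convergence,
\[
\sum_{Q\in\Qcal_j}\mu_\lambda(\langle u\rangle_Q,Q)=\int_{D_j}g_{\lambda,j}(x,u_j)\,dx\to\int_Dg_\lambda(x,u)\,dx.
\]
By \eqref{eq:Mlip} and Minkowski's inequality, the $p$-th roots of $\sum_QM_\lambda(f_k,u,Q)$ and $\sum_QM_\lambda(f_k,\langle u\rangle_Q,Q)$ differ by at most $C\lambda^{1/p}\|u-u_j\|_p$. Both sums are bounded independently of $j$ and $k$. Thus
\begin{equation}\label{eq:sums}
\lim_{j\to\infty}\limsup_{k\to\infty}\Big|\sum_{Q\in\Qcal_j}M_\lambda(f_k,u,Q)-\int_Dg_\lambda(x,u)\,dx\Big|=0.
\end{equation}

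\medskip
\textit{Step 3 (Lower bound).} Let $\|u_k-u\|^{\Acal}_D\to0$. Passing to a subsequence, we may assume that $F_k(u_k,D)$ has a finite limit. Then $w_k:=u_k-u\weakA0$, and we may also assume that $|w_k|^p\,dx$ converges weakly$^*$ to a finite measure $\nu$ on $D$.

Let $Q\in\Qcal_j$, let $K\subset Q$ be a closed concentric cube, and let $\theta\in C_c^\infty(Q;[0,1])$ be equal to $1$ on $K$. We test $M_\lambda(f_k,u,Q)$ with $u+\theta w_k$. By Lemma~\ref{lem:cut} and \eqref{eq:growth},
\[
\limsup_{k\to\infty}\big(M_\lambda(f_k,u,Q)-F_k(u_k,Q)\big)\le C\int_{Q\setminus K}(1+|u|^p)\,dx+C\nu(\supp\theta\setminus\operatorname{int}K).
\]
The right-hand side tends to $0$ as $K$ increases to $Q$. Summing over $Q$ and using \eqref{eq:sums}, we obtain $\int_Dg_\lambda(x,u)\,dx\le\lim_kF_k(u_k,D)$. Monotone convergence in $\lambda$ gives $F(u,D)\le\lim_kF_k(u_k,D)$.

\medskip
\textit{Step 4 (Upper bound).} Fix $\lambda$ and $j$. On each $Q\in\Qcal_j$, let $v_k$ attain $M_\lambda(f_k,u,Q)$ up to $|Q|/k$, and set $v_k:=u$ on $D\setminus D_j$. Then
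\begin{equation}\label{eq:upper}
F_k(v_k,D)+\lambda\sum_{Q\in\Qcal_j}\Ncal_Q(v_k-u)^p\le\sum_{Q\in\Qcal_j}M_\lambda(f_k,u,Q)+\frac{|D|}k+c_0\int_{D\setminus D_j}(1+|u|^p)\,dx.
\end{equation}
The right-hand side is bounded independently of $\lambda$, $j$, and $k$. Hence $\|v_k-u\|_p\le C$ and, by \eqref{eq:Nsub}, $\|\Acal(v_k-u)\|_{W^{-m,p}(D)}\le C\lambda^{-1/p}$. Splitting a test function $\psi$ on each cube as $(\psi-\langle\psi\rangle_Q)+\langle\psi\rangle_Q$ and using Poincar\'e's inequality, we also get
\[
\|v_k-u\|_{W^{-1,p}(D)}\le C2^{-j}\|v_k-u\|_p+C\Big(\sum_{Q\in\Qcal_j}|Q|\,|\langle v_k-u\rangle_Q|^p\Big)^{1/p}\le C(2^{-j}+\lambda^{-1/p}).
\]
Given $\delta>0$, we choose first $\lambda$ and then $j$ large. By \eqref{eq:sums}, \eqref{eq:upper}, and $g_\lambda\le f$, we obtain $\|v_k-u\|^{\Acal}_D<\delta$ for all $k$ and $\limsup_kF_k(v_k,D)\le F(u,D)+\delta$. This proves the upper bound.
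\end{proof}

\section{$\Gamma$-convergence under the constraint}\label{sec:free}

We now state the main result.

\begin{theorem}\label{thm:main}
Let $W$ be a subspace of $\R^d$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] for every admissible sequence $(f_k)$ that is equicontinuous along $W$, there are a subsequence and $f\in\Fcal$ such that $F_k^{\Acal}(\cdot,D)$ $\Gamma$-converges to $F^{\Acal}(\cdot,D)$ for every $D\in\Ocal$;
\item[(b)] $\Acal$ has constant rank and $W+\spn\Lambda=\R^d$.
\end{itemize}
If {\rm(b)} holds, one can take any subsequence and integrand $f$ given by Theorem~\ref{thm:unc}, and $f(x,\cdot)$ is continuous and $\Acal$-quasiconvex for a.e.\ $x$. If {\rm(b)} fails, then {\rm(a)} fails for a sequence of Carath\'eodory integrands.
\end{theorem}

The counterexamples are given in Section~\ref{sec:nec}. In the rest of this section we assume (b).

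We first recall the construction of a potential \cite{Rai}. Let $H(\zeta):=\Asym(\zeta)^T\Asym(\zeta)$ and, for $\zeta\ne0$, let $P(\zeta)$ be the orthogonal projection onto $\ker\Asym(\zeta)$. Let $\sigma_1,\dots,\sigma_r$ be the nonzero eigenvalues of $H(\zeta)$ and set $\chi_\zeta(t):=\prod_i(\sigma_i-t)$. Since $r$ is constant, the coefficients of $\chi_\zeta$ are, up to sign, coefficients of the characteristic polynomial of $H(\zeta)$, hence polynomials in $\zeta$. Therefore
\begin{equation}\label{eq:potential}
\beta(\zeta):=|\zeta|^2\chi_\zeta(0)\qquad\text{and}\qquad\Bsym(\zeta):=|\zeta|^2\chi_\zeta(H(\zeta))=\beta(\zeta)P(\zeta)
\end{equation}
are homogeneous polynomials of even degree $m':=2+2mr$, and $\beta(\zeta)>0$ for $\zeta\ne0$. In particular, $P$ is smooth away from $0$. The operator $\Bcal:=\Bsym(\partial)$ maps $C_c^\infty(D;\R^d)$ into $\Zcal(D)$.

The first lemma is a version of \cite[Lemma~2.15]{FM} with compact supports.

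\begin{lemma}\label{lem:proj}
Let $w_k\weakA0$ in $D$. Let $(\tilde w_k)$ be $p$-equi-integrable, with $\tilde w_k-w_k\to0$ in measure. Then $\dist_{L^p}(\tilde w_k,\Zcal(D))\to0$.
\end{lemma}

\begin{proof}
Fix a cube $Q\supset\overline D$ and regard functions on $Q$ as periodic. Let $\Pcal$ be the Fourier multiplier with symbol $P(\zeta)$ for $\zeta\ne0$ and $0$ for $\zeta=0$. Multipliers that are smooth and homogeneous of degree $0$ are bounded on $L^s(Q)$ for $1<s<\infty$, by Mikhlin's theorem and transference \cite{Gra}.

We have $I-P=\Asym^T\Asym\,(H+|\zeta|^{2m}P)^{-1}$, and $\Asym(H+|\zeta|^{2m}P)^{-1}$ is smooth and homogeneous of degree $-m$. Hence every smooth periodic $g$ can be written as $g=\Pcal g+\langle g\rangle_Q+\Acal^*\psi$, with $\psi$ smooth and $\|\nabla^m\psi\|_q\le C\|g\|_q$. Since $\Pcal$ is self-adjoint, duality gives
\begin{equation}\label{eq:proj}
\|y-\Pcal y\|_{L^p(Q)}\le C\,\Ncal_Q(y)\quad\text{for all }y\in L^p(Q;\R^d).
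\end{equation}

Let $\theta\in C_c^\infty(D;[0,1])$ and $y_k:=\Pcal(\theta\tilde w_k)$, and fix $s\in(1,p)$. Since $\tilde w_k-w_k\to0$ in $L^s$, \eqref{eq:proj} and Lemma~\ref{lem:cut} give $y_k-\theta\tilde w_k\to0$ in $L^s(Q)$. Moreover, $(y_k)$ is $p$-equi-integrable. Indeed, $(\theta\tilde w_k)$ is the sum of a uniformly bounded sequence and of a sequence with arbitrarily small $L^p$ norms, and $\Pcal$ is bounded on $L^{2p}$ and on $L^p$. By Vitali's theorem, $y_k-\theta\tilde w_k\to0$ in $L^p(Q)$. In particular, $y_k\weakly0$.

Dividing the Fourier coefficients of $y_k$ by $i^{m'}\beta(\zeta)$, we obtain periodic functions $\varphi_k$ with $\Bcal\varphi_k=y_k$ and $\varphi_k\weakly0$ in $W^{m',p}(Q)$. Thus $\varphi_k\to0$ in $W^{m'-1,p}(Q)$. Let $\theta'\in C_c^\infty(D)$ be equal to $1$ on $\supp\theta$. Then $\Bcal(\theta'\varphi_k)\in\Zbar(D)$ by mollification, and
\[
\Bcal(\theta'\varphi_k)-\theta\tilde w_k=\big(\Bcal(\theta'\varphi_k)-\theta'\Bcal\varphi_k\big)+\theta'(y_k-\theta\tilde w_k)\to0\quad\text{in }L^p(D).
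\]
Finally, by equi-integrability, $\theta$ can be chosen so that $\sup_k\|(1-\theta)\tilde w_k\|_p$ is arbitrarily small.
\end{proof}

The next lemma allows us to prescribe the values of an $\Acal$-free field on most of $D$.

\begin{lemma}\label{lem:lusin}
There is $C>0$ such that the following hold for all $D\in\Ocal$, $e\in L^p(D;V)$, and $\sigma\in(0,1)$:
\begin{itemize}
\item[(i)] there are $w_j\weakA0$ in $D$ with $|w_j|\le C\sigma^{-1}|e|$ a.e.\ and $\limsup_j|\{w_j\ne e\}|\le\sigma|D|$;
\item[(ii)] there is $y\in\Zbar(D)$ with $\|y\|_p\le C\sigma^{-1}\|e\|_p$ and $|\{y\ne e\}|\le\sigma|D|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $e\neq0$. Fix a basis $v_1,\dots,v_n$ of $V$ with $v_i\in\ker\Asym(\zeta_i)$, $\zeta_i\ne0$, and write $e=\sum_ia_iv_i$. Let $\tau:=\sigma/n$ and let $h$ be the $1$-periodic function equal to $1-1/\tau$ on $(0,\tau)$ and to $1$ on $(\tau,1)$. It has mean value zero, so the $\Acal$-free fields $h(j\zeta_i\cdot x)v_i$ converge weakly to $0$. Set
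\[
w_j(x):=\sum_ia_i(x)\,h(j\zeta_i\cdot x)\,v_i.
\]
If $a_i\in C_c^\infty(D)$, then $w_j\weakA0$ by Lemma~\ref{lem:cut}. The general case follows by density, because $h$ is bounded. The two estimates in (i) follow from $|h|\le1/\tau$ and from the Riemann--Lebesgue lemma.

For (ii) we iterate, as in \cite{Alb}. Set $e_0:=e$ and suppose that $e_i\in L^p(D;V)$ satisfies $\|e_i\|_p\le4^{-i}\|e\|_p$. We apply (i) to $e_i$ with $2^{-i-2}\sigma$ in place of $\sigma$. The resulting sequence is $p$-equi-integrable, so Lemma~\ref{lem:proj} applies to it. For large $j$ we obtain $z_i\in\Zcal(D)$ and a set $E_i:=\{w_j\ne e_i\}$ with
\[
|E_i|\le2^{-i-1}\sigma|D|,\qquad\|e_i-z_i\|_{L^p(D\setminus E_i)}\le4^{-i-1}\|e\|_p,\qquad\|z_i\|_p\le C2^{-i}\sigma^{-1}\|e\|_p.
\]
Set $e_{i+1}:=(e_i-z_i)1_{D\setminus E_i}$, which again takes values in $V$. The series $y:=\sum_{i\ge0}z_i$ converges in $L^p$, and $y=e$ a.e.\ outside $\bigcup_iE_i$.
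\end{proof}

\begin{proposition}\label{prop:rec}
Let $(f_k)$ be admissible and equicontinuous along $W$. Assume that $F_k(\cdot,D)$ $\Gamma$-converges to $F(\cdot,D)$ with respect to $\|\cdot\|_D^{\Acal}$, and let $u\in L^p(D;\R^d)$. Then every subsequence has a further subsequence along which there is a $p$-equi-integrable sequence $y_k\in\Zbar(D)$ with
\[
y_k\weakly0\qquad\text{and}\qquad F_k(u+y_k,D)\to F(u,D).
\]
\end{proposition}

\begin{proof}
Let $w_k\weakA0$ be such that $F_k(u+w_k,D)\to F(u,D)$. Passing to a subsequence, we may assume that $I_t:=\lim_k\int_{\{|w_k|\le t\}}|w_k|^p\,dx$ exists for every $t\in\N$. Let $I:=\sup_tI_t$, and choose $t_k\to\infty$ so slowly that $\tilde w_k:=w_k1_{\{|w_k|\le t_k\}}$ satisfies $\|\tilde w_k\|_p^p\to I$. Then $\int_{\{|\tilde w_k|>t\}}|\tilde w_k|^p\,dx\to I-I_t$, so $(\tilde w_k)$ is $p$-equi-integrable. Moreover, $|\{\tilde w_k\ne w_k\}|\to0$. By Lemma~\ref{lem:proj}, there are $z_k\in\Zcal(D)$ with $e_k:=\tilde w_k-z_k\to0$ in $L^p$.

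Since $W+V=\R^d$, there is a linear map $\Pi\colon\R^d\to V$ with $\xi-\Pi\xi\in W$ for all $\xi$. Choose $\sigma_k\to0$ with $\sigma_k^{-1}\|e_k\|_p\to0$. Lemma~\ref{lem:lusin}(ii) gives $y_k'\in\Zbar(D)$ with $y_k'\to0$ in $L^p$ and $|\{y_k'\ne\Pi e_k\}|\to0$. Set $y_k:=z_k+y_k'$. Then $y_k-\tilde w_k\to0$ in $L^p$, so $(y_k)$ is $p$-equi-integrable and $y_k\weakly0$. Outside a set whose measure tends to $0$,
\[
w_k-y_k=e_k-\Pi e_k\in W.
\]

Given $R,\delta>0$, let $E_k$ be the set where $|u+y_k|>R$, or $|w_k-y_k|>\delta$, or $w_k-y_k\notin W$. Then $\limsup_k|E_k|\le CR^{-p}$ and, since $f_k\ge0$,
\[
F_k(u+y_k,D)\le F_k(u+w_k,D)+\varpi_k(D,R,\delta)+c_0\int_{E_k}(1+|u+y_k|^p)\,dx.
\]
Letting $k\to\infty$, then $\delta\to0$, and then $R\to\infty$, we get $\limsup_kF_k(u+y_k,D)\le F(u,D)$. The opposite inequality for the lower limit holds because $y_k\weakA0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when {\rm(b)} holds]
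Take a subsequence and $f$ as in Theorem~\ref{thm:unc}.

\medskip
\textit{Step 1 ($\Gamma$-convergence).} Weakly convergent sequences in $\ker\Acal_D$ converge for $\|\cdot\|^{\Acal}_D$, which gives the lower bound. The upper bound follows from Proposition~\ref{prop:rec} and Remark~\ref{rem:gamma}.

\medskip
\textit{Step 2 (Upper semicontinuity of $F$).} We claim that, for every $u\in L^\infty(D;\R^d)$,
\begin{equation}\label{eq:usc}
\limsup_{\|e\|_\infty\to0}F(u+e,D)\le F(u,D).
\end{equation}
First let $e$ take values in $W$, with $|e|\le\delta<1$. With $y_k$ as in Proposition~\ref{prop:rec},
\[
F(u+e,D)\le\liminf_kF_k(u+y_k+e,D)\le F(u,D)+\limsup_k\varpi_k(D,R,\delta)+C\sup_k\int_{\{|u+y_k|>R\}}(1+|u+y_k|^p)\,dx.
\]
The last two terms are small if $R$ is large and then $\delta$ is small.

Next let $e$ take values in $V$, with $|e|\le\delta<1$, and take $w_j$ from Lemma~\ref{lem:lusin}(i) with $\sigma=\delta$. Then $|w_j|\le C$. Being a $\Gamma$-limit, $F(\cdot,D)$ is lower semicontinuous for $\|\cdot\|^{\Acal}_D$, and so
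\[
F(u+e,D)\le\liminf_jF(u+e-w_j,D)\le F(u,D)+C(1+\|u\|_\infty^p)\,\delta|D|.
\]
For general $e$, we apply the first estimate to $u$ and $e-\Pi e$, and the second to $u+e-\Pi e$ and $\Pi e$. This proves \eqref{eq:usc}.

\medskip
\textit{Step 3 (Continuity of $f$).} For $n\in\N$, let $S_n$ be the set of $(x,\xi)$ with $|x|<n$ and $|\xi|<n$ such that $f(x,\eta)>f(x,\xi)+1/n$ for some $\eta\in\Q^d$ arbitrarily close to $\xi$. This set is product measurable. Since $f(x,\cdot)$ is lower semicontinuous, $(x,\xi)\in\bigcup_nS_n$ whenever $f(x,\cdot)$ is discontinuous at $\xi$.

By the measurable projection and selection theorems \cite[Theorems~III.22 and~III.23]{CV}, the projection $X_n$ of $S_n$ onto $\R^N$ is Lebesgue measurable, and there is a measurable $u$ with $(x,u(x))\in S_n$ for $x\in X_n$. Enumerating $\Q^d$, we find measurable $u_j$ with $|u_j-u|<1/j$ and $f(x,u_j)>f(x,u)+1/n$ on $X_n$. Set $u=u_j=0$ outside $X_n$. Then $F(u_j,B_n)\ge F(u,B_n)+|X_n|/n$, and \eqref{eq:usc} gives $|X_n|=0$.

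\medskip
\textit{Step 4 ($\Acal$-quasiconvexity).} For smooth $w\in\Ucal(Q)$ we have $w(j\,\cdot)\weakA0$. Lower semicontinuity and the Riemann--Lebesgue lemma give
\[
\int_Df(x,\xi)\,dx\le\int_D\langle f(x,\xi+w)\rangle_Q\,dx\quad\text{for all }D\in\Ocal.
\]
We conclude by localizing in $x$, for a countable dense set of pairs $(\xi,w)$, and using Step~3 and \eqref{eq:growth}.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:nec}

In this section we complete the proof of Theorem~\ref{thm:main}. We begin with the equation satisfied by amplitudes at a frequency where the rank drops.

\begin{lemma}\label{lem:amp}
Let $X$ be a subspace of $\R^N$ such that $\rank\Asym$ is not constant on $X\setminus\{0\}$. Then there are $\zeta_0\in X\setminus\{0\}$, a unit vector $v\in\ker\Asym(\zeta_0)$, and a homogeneous polynomial $S$ of positive degree, not identically zero on $X$, with the following property. Let $w_k\in\ker\Acal_D$ satisfy $\partial_zw_k=0$ for all $z\in X^\perp$, and let $t_k\to\infty$. If
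\begin{equation}\label{eq:amp}
e^{-it_k\zeta_0\cdot x}\,w_k\to a\,v\quad\text{in the sense of distributions in }D
\end{equation}
for some complex-valued $a\in L^1(D)$, then $S(\partial)a=0$ in $D$.
\end{lemma}

\begin{proof}
Choose $\zeta_0\in X\setminus\{0\}$ such that $r_0:=\rank\Asym(\zeta_0)$ is less than the maximal rank on $X$. Split $\R^d$ into $(\ker\Asym(\zeta_0))^\perp$ and $\ker\Asym(\zeta_0)$, and split $\R^l$ into the range of $\Asym(\zeta_0)$ and its orthogonal complement. In adapted orthonormal bases, $\Asym$ has blocks $\Asym_{ij}$. At $\zeta_0$ the $r_0\times r_0$ block $\Asym_{11}$ is invertible and the other blocks vanish. Set
\[
T:=(\det\Asym_{11})\Asym_{22}-\Asym_{21}(\adj\Asym_{11})\Asym_{12},
\]
with $T:=\Asym$ if $r_0=0$. This is a homogeneous matrix polynomial of degree $n:=m(r_0+1)$, and $T(\zeta_0)=0$. Where $\det\Asym_{11}\neq0$, the equality $T=0$ implies $\rank\Asym=r_0$. This set is dense in $X$, so $T$ does not vanish identically on $X$. Moreover,
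\[
\big(-\Asym_{21}\adj\Asym_{11},\ (\det\Asym_{11})I\big)\,\Asym=(0,\ T).
\]
Hence the component $w_k''$ of $w_k$ in $\ker\Asym(\zeta_0)$ solves $T(\partial)w_k''=0$. If $\pi$ is the orthogonal projection onto $X$, this reads $T(\pi\partial)w_k''=0$.

Let $T_s$ be the nonzero homogeneous term of lowest degree $s$ of $\eta\mapsto T(\zeta_0+\pi\eta)$. Then $s\ge1$, and $T_s$ depends only on $\pi\eta$. By homogeneity, $t^{s-n}T(t\zeta_0+\pi\eta)\to T_s(\eta)$ coefficientwise as $t\to\infty$. Choose a unit vector $v\in\ker\Asym(\zeta_0)$ with $T_sv\not\equiv0$, and let $S$ be a nonzero component of $T_sv$. The functions $a_k:=e^{-it_k\zeta_0\cdot x}w_k''$ solve $T(t_k\zeta_0-i\pi\partial)a_k=0$. Multiplying by $t_k^{s-n}$ and passing to the limit, we get $T_s(\partial)(av)=0$.
\end{proof}

\begin{proposition}\label{prop:counter}
Assume that condition {\rm(b)} of Theorem~\ref{thm:main} fails, and let $D^*:=B_2\setminus\overline{B_1}$. Then there is an admissible sequence of Carath\'eodory integrands, equicontinuous along $W$, such that the $\Gamma$-upper limits of $F_k^{\Acal}(\cdot,B_1)$ and $F_k^{\Acal}(\cdot,D^*)$ vanish at $u=0$, while
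\begin{equation}\label{eq:positive}
\liminf_{k\to\infty}\,\inf_{u\in\ker\Acal_{B_2}}F_k(u,B_2)>0.
\end{equation}
If $\Acal$ does not have constant rank, the integrands can be chosen convex in $\xi$.
\end{proposition}

An integral functional satisfies $F(0,B_2)=F(0,B_1)+F(0,D^*)$. Hence no subsequence of this sequence is as in (a), and the proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proof}
\textit{Case 1 (The rank is not constant).} Take $\zeta_0$, $v$, and $S$ from Lemma~\ref{lem:amp} with $X=\R^N$, and set
\[
f_k(x,\xi):=\big|\xi-1_{B_1}(x)\cos(k\zeta_0\cdot x)\,v\big|^p.
\]
This sequence is admissible and satisfies \eqref{eq:lip}. The $\Acal$-free fields $\cos(k\zeta_0\cdot x)v$ converge weakly to $0$ and have zero energy on $B_1$. The field $0$ has zero energy on $D^*$.

If \eqref{eq:positive} failed, then along a subsequence there would be $w_k\in\ker\Acal_{B_2}$ with $w_k-1_{B_1}\cos(k\zeta_0\cdot x)v\to0$ in $L^p(B_2)$. Then \eqref{eq:amp} holds with $a=\frac121_{B_1}$, so $S(\partial)1_{B_1}=0$ in $B_2$, and hence in $\R^N$. Taking Fourier transforms gives $1_{B_1}=0$, which is absurd.

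\medskip
\textit{Case 2 (The rank is constant and $W+V\ne\R^d$).} Let $e$ be a unit vector orthogonal to $W+V$. By \eqref{eq:potential}, $\beta I-\Bsym=R\,\Asym$ for a matrix polynomial $R$, and $e^T\Bsym=0$. Thus $\beta(\partial)(e\cdot u)=0$ for every $\Acal$-free field $u$. The operator $\beta(\partial)$ is elliptic. Its solutions are therefore real analytic, and a sequence of solutions bounded in $L^p$ has a subsequence converging locally uniformly to a solution \cite[Sections~4.4 and~8.6]{Hor}.

We claim that for each $k$ there is $t_k>0$ such that
\begin{equation}\label{eq:tk}
\int_{B_2}\min\big\{1,\,t_k\,|e\cdot u-\tfrac1k1_{B_1}|\big\}\,dx\ge\tfrac12|B_1|\quad\text{for all }u\in\ker\Acal_{B_2}\text{ with }\|u\|_p^p\le|B_1|.
\end{equation}
Otherwise we let $t\to\infty$ with $k$ fixed. Compactness and Fatou's lemma give an analytic function $g$ on $B_2$ with $|\{g\ne\frac1k1_{B_1}\}|\le\frac12|B_1|$. Since $|D^*|\ge|B_1|$, the function $g$ takes each of the values $0$ and $1/k$ on a set of positive measure. This is impossible, and the claim follows.

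Now set
\[
f_k(x,\xi):=|\xi|^p+\min\big\{1,\,t_k\,|e\cdot\xi-\tfrac1k1_{B_1}(x)|\big\}.
\]
This sequence is admissible, and it is equicontinuous along $W$ because $e\perp W$. The constant fields $e/k$ on $B_1$ and $0$ on $D^*$ show that the two upper limits vanish. By \eqref{eq:tk}, $F_k(u,B_2)\ge\frac12|B_1|$ for every $u\in\ker\Acal_{B_2}$.
\end{proof}

\section{Stochastic homogenization}\label{sec:stoch}

Let $(\Omega,\mathcal T,\mathbb P)$ be a probability space with a group $(\tau_z)_{z\in\Z^N}$ of measure-preserving transformations.

\begin{definition}\label{def:stat}
A \emph{stationary integrand} is a jointly measurable function $f\colon\Omega\times\R^N\times\R^d\to[0,\infty)$ that is continuous in its last variable, satisfies \eqref{eq:growth} with $c_0$ independent of $\omega$, and satisfies
\[
f(\omega,x+z,\xi)=f(\tau_z\omega,x,\xi)\quad\text{for all }z\in\Z^N.
\]
We write $f(\omega):=f(\omega,\cdot,\cdot)$ and $F_\eps(\omega,u,D):=\int_Df(\omega,x/\eps,u(x))\,dx$.
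\end{definition}

We use the subadditive ergodic theorem in the following form \cite{AK,DMM,LM}; see also \cite[Section~8]{DFF}. Let $\Phi(\omega,R)$ be defined for bounded rectangles $R$. Assume that it is measurable in $\omega$, subadditive under finite partitions of $R$, and such that $0\le\Phi(\omega,R)\le c|R|$ and $\Phi(\omega,R+z)=\Phi(\tau_z\omega,R)$ for $z\in\Z^N$. Then there is a measurable $\varphi$ such that, almost surely,
\begin{equation}\label{eq:erg}
\lim_{r\to\infty}r^{-N}\Phi(\omega,Q_r(rx))=\varphi(\omega)\quad\text{for every }x\in\R^N.
\end{equation}
The function $\varphi$ is almost surely constant if the group is ergodic. In particular, let $h(\omega,x)\ge0$ be bounded and stationary, and take $\Phi(\omega,R)=\int_Rh\,dx$. Then, almost surely,
\begin{equation}\label{eq:birk}
\int_Qh(\omega,x/\eps)\,dx\to|Q|\varphi(\omega)\ \text{ for every cube }Q,\qquad\text{with }\ \mathbb E\varphi=\mathbb E\int_{(0,1)^N}h\,dx.
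\end{equation}
The last equality follows by taking expectations in \eqref{eq:erg} for integer $r$.

For $f\in\Fcal$ and a cube $Q$, the classical cell problems are
\[
M(f,\xi,Q):=\inf_{w\in\Ucal(Q)}F(\xi+w,Q),\qquad M_c(f,\xi,Q):=\inf_{z\in\Zcal(Q)}F(\xi+z,Q).
\]
Periodic extension shows that $M\le M_c$.

\begin{theorem}\label{thm:stoch}
Let $f$ be a stationary integrand. There are a measurable function $f_{\ho}\colon\Omega\times\R^d\to[0,\infty)$, with associated functional $F_{\ho}$, and a set $\Omega'$ of probability $1$ such that the following hold for all $\omega\in\Omega'$ and $D\in\Ocal$.
\begin{itemize}
\item[(a)] For every operator $\Acal$, the functionals $F_\eps(\omega,\cdot,D)$ $\Gamma$-converge to $F_{\ho}(\omega,\cdot,D)$ with respect to $\|\cdot\|_D^{\Acal}$ as $\eps\to0$.
\item[(b)] If $\Acal$ has constant rank, then $F_\eps^{\Acal}(\omega,\cdot,D)$ $\Gamma$-converges to $F^{\Acal}_{\ho}(\omega,\cdot,D)$. Moreover, $f_{\ho}(\omega,\cdot)$ is continuous and $\Acal$-quasiconvex, and for all $x\in\R^N$ and $\xi\in\R^d$,
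\begin{equation}\label{eq:cell}
f_{\ho}(\omega,\xi)=\lim_{r\to\infty}\frac{M(f(\omega),\xi,Q_r(rx))}{r^N}=\lim_{r\to\infty}\frac{M_c(f(\omega),\xi,Q_r(rx))}{r^N}.
\end{equation}
\end{itemize}
If the group is ergodic, $f_{\ho}$ can be chosen independent of $\omega$.
\end{theorem}

\begin{proof}
Write $f_\eps(\omega)(x,\xi):=f(\omega,x/\eps,\xi)$.

\medskip
\textit{Step 1 (Proof of {\rm(a)}).} The function $\Phi(\omega,R):=M_\lambda(f(\omega),\xi,\operatorname{int}R)$ is measurable in $\omega$, because the infimum can be restricted to a countable dense subset of $L^p$. The remaining hypotheses of the ergodic theorem follow from Remark~\ref{rem:M} and from the translation invariance of $\Ncal$. Hence the limit $\varphi_\lambda(\omega,\xi)$ in \eqref{eq:erg} exists almost surely for all $\lambda\in\N$ and $\xi\in\Q^d$. By \eqref{eq:Mlip}, it exists for all $\xi\in\R^d$.

Rescaling test functions as $\eps^m\psi(\cdot/\eps)$ shows that $\Ncal_{\eps D}(z(\cdot/\eps))^p=\eps^N\Ncal_D(z)^p$. Therefore, for every cube $Q$,
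\[
M_\lambda(f_\eps(\omega),\xi,Q)=\eps^NM_\lambda(f(\omega),\xi,Q/\eps)\to|Q|\,\varphi_\lambda(\omega,\xi).
\]
Theorem~\ref{thm:unc} now gives (a) along every sequence $\eps_k\to0$, with $f_{\ho}:=\sup_\lambda\varphi_\lambda$. In the ergodic case, each $\varphi_\lambda$ is deterministic.

\medskip
\textit{Step 2 (Equicontinuity).} For $R,j\in\N$, set
\[
h_{R,j}(\omega,x):=\sup\big\{|f(\omega,x,\xi)-f(\omega,x,\eta)|:\ |\xi|,|\eta|<R,\ |\xi-\eta|<1/j\big\}.
\]
These functions are measurable, bounded, and stationary, and they decrease to $0$ pointwise as $j\to\infty$. The corresponding limits $\varphi_{R,j}$ in \eqref{eq:birk} decrease in $j$, and their expectations tend to $0$. Thus $\varphi_{R,j}\to0$ almost surely. Consequently, almost surely, $(f_{\eps_k}(\omega))$ is equicontinuous along $\R^d$ for every sequence $\eps_k\to0$. Theorem~\ref{thm:main} with $W=\R^d$ gives all the assertions in (b) except \eqref{eq:cell}.

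\medskip
\textit{Step 3 (The cell formula).} Let $Q:=Q_1(x)$, $r_k\to\infty$, and $f_k:=f_{1/r_k}(\omega)$. By scaling, the quotients in \eqref{eq:cell} with $r=r_k$ are $M(f_k,\xi,Q)$ and $M_c(f_k,\xi,Q)$. Since $F_k(\cdot,Q)$ is continuous on $L^p$, the infimum defining $M_c$ can be taken over $\Zbar(Q)$. Proposition~\ref{prop:rec} then gives $\limsup_kM_c(f_k,\xi,Q)\le f_{\ho}(\omega,\xi)$.

Conversely, almost minimizers for $M(f_k,\xi,Q)$ are bounded in $L^p(Q)$. Along a subsequence that attains the lower limit, they converge weakly to some $w\in\Ucal(Q)$. By $\Gamma$-convergence and $\Acal$-quasiconvexity,
\[
\liminf_kM(f_k,\xi,Q)\ge\int_Qf_{\ho}(\omega,\xi+w)\,dx\ge f_{\ho}(\omega,\xi).
\]
Since $M\le M_c$, this proves \eqref{eq:cell}.
\end{proof}

\section{The operators for which homogenization is local}\label{sec:char}

Let $\Gcal$ be the space of matrices $G\in\R^{d\times N}$ such that $x\mapsto Gx$ is $\Acal$-free. Set
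\[
L_b:=\{G^Tb:\ G\in\Gcal\}\quad\text{for }b\in\R^d,\qquad L:=\spn\bigcup_{b\in\R^d}L_b.
\]
If $m\ge2$, then $\Gcal=\R^{d\times N}$, so $L_b=L=\R^N$ for $b\ne0$. If $m=1$, the gradient of a smooth $\Acal$-free field takes values in $\Gcal$. By mollification, in both cases every $\Acal$-free field $w$ satisfies
\begin{equation}\label{eq:inactive}
\partial_z(b\cdot w)=0\ \text{ if }z\perp L_b,\qquad\partial_zw=0\ \text{ if }z\perp L.
\end{equation}
Linear fields show that $L$ is the smallest subspace with the second property. Moreover, if $v\ne0$ and $\Asym(\zeta)v=0$, then $v\otimes\zeta\in\Gcal$, so that $\zeta\in L_v$.

\begin{theorem}\label{thm:char}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] for every probability space with a group as in Section~\ref{sec:stoch}, every stationary integrand $f$, and almost every $\omega$, there is a Carath\'eodory integrand $f_0\in\Fcal$ such that $F_\eps^{\Acal}(\omega,\cdot,D)$ $\Gamma$-converges to $F_0^{\Acal}(\cdot,D)$ for every convex $D\in\Ocal$;
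\item[(b)] $\rank\Asym$ is constant on $L\setminus\{0\}$.
\end{itemize}
If {\rm(b)} holds, $f_0$ can be chosen independent of $x$. If {\rm(b)} fails, there are an ergodic group and a stationary integrand, convex in $\xi$, for which the convergence in {\rm(a)} fails for every $\omega$ and along every sequence $\eps_k\to0$.
\end{theorem}

\begin{proof}[Proof when {\rm(b)} fails]
We construct an integrand whose corrector depends on the macroscopic field in a way that is incompatible with Lemma~\ref{lem:amp}. Take $\zeta_0$, $v$, and $S$ from that lemma, with $X=L$. After multiplying $\zeta_0$ by a positive number, we may assume that one of its components is an irrational multiple of $\pi$.

\medskip
\textit{Step 1 (Choice of a linear field).} We claim that there are $G\in\Gcal$, $b\in\R^d$, and a homogeneous polynomial $S_1$ of degree $s\ge1$ such that
\begin{equation}\label{eq:choice}
b\cdot v>0,\qquad S_1(G^Tb)\ne0,
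\end{equation}
and such that $S_1(\partial)a=0$ whenever \eqref{eq:amp} holds with $w_k\in\ker\Acal_D$ and $t_k\to\infty$.

If $L_v=L$, take $b:=v$, $S_1:=S$, and $G\in\Gcal$ with $S(G^Tv)\ne0$. The claim then follows from Lemma~\ref{lem:amp} and \eqref{eq:inactive}.

If $L_v\ne L$, there are $G\in\Gcal$ and $b'$ with $G^Tb'\notin L_v$. For small $t>0$, the vector $b:=v+tb'$ satisfies $b\cdot v>0$ and $G^Tb\notin L_v$. Choose $z\perp L_v$ with $z\cdot G^Tb\ne0$, and set $S_1(\zeta):=z\cdot\zeta$. Since $z\cdot\zeta_0=0$ and $\partial_z(v\cdot w_k)=0$, \eqref{eq:amp} implies $\partial_za=0$. This proves the claim.

\medskip
\textit{Step 2 (The integrand).} The matrix $K:=I-v\otimes v+(b\otimes b)/(b\cdot v)$ is symmetric and positive definite, and $Kv=b$. Let $\gamma(t):=t^2/2$ for $0\le t\le1$ and $\gamma(t):=t^q/q+1/2-1/q$ for $t\ge1$. The function
\[
\Psi_0(\sigma):=\gamma\big(\sqrt{K^{-1}\sigma\cdot\sigma}\big),\qquad\sigma\in\R^d,
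\]
is convex and $C^1$, and it equals $\frac12K^{-1}\sigma\cdot\sigma$ on $E:=\{K^{-1}\sigma\cdot\sigma<1\}$. Choose $h\in C_c^\infty(E)$ equal to $\kappa(v\cdot\sigma)^{s+1}/(s+1)$ near $0$, with $\kappa>0$. After multiplying $h$ by a small positive constant, we may assume that
\[
\Psi(t,\sigma):=\Psi_0(\sigma)+h(\sigma)\cos t
\]
is convex in $\sigma$ for every $t$. Let $\Theta(t,\cdot)$ be the Legendre transform of $\Psi(t,\cdot)$. The function $\Theta$ is continuous, convex in its second variable, and nonnegative because $\Psi(t,0)=0$. It satisfies \eqref{eq:growth}.

Let $\Omega:=\R/2\pi\Z$ with the uniform measure and the ergodic group $\tau_z\omega:=\omega+\zeta_0\cdot z$. Then
\[
f(\omega,x,\xi):=\Theta(\omega+\zeta_0\cdot x,\xi)
\]
is a stationary integrand.

\medskip
\textit{Step 3 (The corrector is forced).} Let $U$ be a sufficiently small closed ball centered at $0$. For $\xi\in U$,
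\[
Y(t,\xi):=\nabla_\sigma\Psi(t,K\xi)=\xi+\kappa(b\cdot\xi)^s\cos t\;v.
\]
The function
\[
\Delta(t,\xi,\eta):=\Theta(t,\eta)+\Psi(t,K\xi)-K\xi\cdot\eta
\]
is nonnegative by Young's inequality, and it vanishes exactly when $\eta=Y(t,\xi)$. It is continuous, periodic in $t$, and convex in $\eta$. Hence, for each $\delta>0$, it is bounded below by a positive constant on the set where $\xi\in U$ and $|\eta-Y(t,\xi)|\ge\delta$.

Fix $\omega$ and $\eps_k\to0$, and set $\vartheta_k(x):=\omega+\zeta_0\cdot x/\eps_k$. If $u$ takes values in $U$ and $u_k\weakly u$ in $L^p(D)$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:gap}
F_{\eps_k}(\omega,u_k,D)=\frac12\int_DKu\cdot u\,dx+\int_D\Delta(\vartheta_k,u,u_k)\,dx+o(1).
\end{equation}
Suppose that $f_0$ is as in (a) along $(\eps_k)$. For constant $u=\xi\in U$, the fields $Y(\vartheta_k,\xi)$ are $\Acal$-free and converge weakly to $\xi$. So \eqref{eq:gap} gives $F_0(\xi,D)=\frac12K\xi\cdot\xi\,|D|$ for every ball $D$. By continuity, $f_0(x,\xi)=\frac12K\xi\cdot\xi$ for a.e.\ $x$ and all $\xi\in U$.

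Now let $u(x):=Gx$ on a ball $D$ centered at $0$, so small that $u(D)\subset U$. Let $u_k\in\ker\Acal_D$ be a recovery sequence for $u$. By \eqref{eq:gap}, $\int_D\Delta(\vartheta_k,u,u_k)\,dx\to0$. Thus $u_k-Y(\vartheta_k,u)\to0$ in measure, and hence in $L^1$. It follows that \eqref{eq:amp} holds for $w_k=u_k$ and $t_k=1/\eps_k$, with
\[
a(x)=\tfrac\kappa2e^{i\omega}(G^Tb\cdot x)^s.
\]
But $S_1(\partial)a=\frac\kappa2e^{i\omega}s!\,S_1(G^Tb)\ne0$ by \eqref{eq:choice}. This contradicts Step~1.
\end{proof}

\begin{proof}[Proof when {\rm(b)} holds]
Let $n:=\dim L$. If $n=N$, then $\Acal$ has constant rank. The same is true if $n=0$, because then $\Asym(\zeta)$ is injective for all $\zeta\ne0$. In these cases Theorem~\ref{thm:stoch} applies, so we assume $0<n<N$.

Let $\pi$ be the orthogonal projection onto $L$, and write $x=x'+x''$ with $x'=\pi x$. The operator $\Acal'$ on $L$ with symbol $\Asym|_L$ has constant rank. For convex $D\in\Ocal$, set $D':=\pi D$ and $D_{x'}:=\{x''\in L^\perp:x'+x''\in D\}$. Let $\rho(x')$ be the $(N-n)$-dimensional measure of $D_{x'}$. The function $\rho$ is bounded and positive on $D'$, and it is continuous there by the Brunn--Minkowski inequality. By \eqref{eq:inactive}, $\ker\Acal_D$ consists of the fields $u\circ\pi$ with $u\in L^p(D',\rho\,dx';\R^d)$ and $\Acal'u=0$ in $D'$.

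\medskip
\textit{Step 1 (Averaging along $L^\perp$).} Let $f^T(\omega,x,\xi)$ be the mean value of $f(\omega,x+s,\xi)$ over $s\in L^\perp\cap B_T$. Translations by $s\in L^\perp$ act on $\Omega\times[0,1)^N$ through the measure-preserving flow
\[
(\omega,x)\mapsto(\tau_{\lfloor x+s\rfloor}\omega,\ x+s-\lfloor x+s\rfloor).
\]
By the mean ergodic theorem \cite[Chapter~6]{Kre}, ball averages of an integrable function along this flow converge in $L^1$ to an invariant function. Approximation by simple functions extends this to functions with values in the space of continuous functions on $\{|\xi|\le R\}$.

We thus obtain a function $g(\omega,x',\xi)$, continuous in $\xi$ and satisfying \eqref{eq:growth}, such that for every $R$
\[
\mathbb E\int_{(0,1)^N}\sup_{|\xi|\le R}|f^T(\omega,x,\xi)-g(\omega,\pi x,\xi)|\,dx\to0\quad\text{as }T\to\infty.
\]
After a modification on an invariant null set, $g(\tau_z\omega,x',\xi)=g(\omega,x'+\pi z,\xi)$ for all $z\in\Z^N$. Choose $T_i\to\infty$ so that the expectations above are summable in $i$ for each $R$. Then \eqref{eq:birk} gives, almost surely and for all $D$ and $R$,
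\[
\lim_{i\to\infty}\limsup_{\eps\to0}\int_D\sup_{|\xi|\le R}|f^{T_i}(\omega,x/\eps,\xi)-g(\omega,x'/\eps,\xi)|\,dx=0.
\]
On the other hand, by \eqref{eq:growth},
\[
\int_{D'}\sup_{|\xi|\le R}\Big|\int_{D_{x'}}(f-f^T)(\omega,x/\eps,\xi)\,dx''\Big|\,dx'\le c_0(1+R^p)\sup_{|s|\le\eps T}|D\,\triangle\,(D+s)|\to0\quad\text{as }\eps\to0.
\]

Fix such an $\omega$, a convex $D\in\Ocal$, and $\eps_k\to0$. Set $g_k(x',\xi):=g(\omega,x'/\eps_k,\xi)$. For $x'\in D'$, let $\bar f_k(x',\xi)$ be the mean value of $f(\omega,x/\eps_k,\xi)$ over $x''\in D_{x'}$, and set $\bar f_k:=g_k$ for $x'\notin D'$. The last two displays, the positivity of $\rho$, and \eqref{eq:growth} imply that
\begin{equation}\label{eq:close}
\sup_{|\xi|\le R}|\bar f_k(\cdot,\xi)-g_k(\cdot,\xi)|\to0\quad\text{in }L^1(L)\text{ for every }R.
\end{equation}

\medskip
\textit{Step 2 (Homogenization in $L$).} Choose $n$ vectors of the canonical basis of $\R^N$ whose projections form a basis of $L$. In the corresponding linear coordinates on $L$, the function $g$ is a stationary integrand for the subgroup generated by these vectors. Theorem~\ref{thm:stoch}, applied to $g$ and $\Acal'$, gives a continuous homogenized integrand $g_{\ho}=g_{\ho}(\omega,\cdot)$, after discarding a further null set of $\omega$. By Step~2 of its proof, $(g_k)$ is equicontinuous along $\R^d$. By \eqref{eq:close}, so is $(\bar f_k)$.

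Again by \eqref{eq:close}, the energies of a $p$-equi-integrable sequence for the integrands $\bar f_k$ and $g_k$ differ by $o(1)$. By Proposition~\ref{prop:rec}, the $\Gamma$-limits of both families, along any subsequence given by Theorem~\ref{thm:unc}, are attained on such sequences. Hence these limits coincide. By the Urysohn property \cite[Proposition~8.3]{DM}, the functionals with integrands $\bar f_k$ $\Gamma$-converge to the functional with integrand $g_{\ho}$ on every cube $Q\subset L$, with respect to $\|\cdot\|_Q^{\Acal'}$.

\medskip
\textit{Step 3 (The weight).} We have
\[
F_{\eps_k}(\omega,u\circ\pi,D)=\int_{D'}\rho\,\bar f_k(x',u)\,dx'.
\]
Let $\Qcal$ be a finite family of disjoint cubes compactly contained in $D'$. If $u_k\circ\pi\weakly u\circ\pi$ in $\ker\Acal_D$, then $u_k\weakly u$ in $L^p(Q)$ for each $Q\in\Qcal$. Step~2 gives
\[
\liminf_kF_{\eps_k}(\omega,u_k\circ\pi,D)\ge\sum_{Q\in\Qcal}\big(\inf_Q\rho\big)\int_Qg_{\ho}(u)\,dx'.
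\]
Conversely, apply Proposition~\ref{prop:rec} on each $Q\in\Qcal$ and add the resulting fields, extended by zero, to $u$. Along a further subsequence of any given subsequence, we obtain $u_k\circ\pi\weakly u\circ\pi$ in $\ker\Acal_D$ with
\[
\limsup_kF_{\eps_k}(\omega,u_k\circ\pi,D)\le\sum_{Q\in\Qcal}\big(\sup_Q\rho\big)\int_Qg_{\ho}(u)\,dx'+c_0\int_{D'\setminus\bigcup\Qcal}\rho\,(1+|u|^p)\,dx'.
\]
We first choose the union of the cubes so as to exhaust $D'$, and then subdivide them. Since $\rho$ is continuous, both right-hand sides can be made arbitrarily close to
\[
\int_{D'}\rho\,g_{\ho}(u)\,dx'=\int_Dg_{\ho}(u\circ\pi)\,dx.
\]
By Remark~\ref{rem:gamma}, (a) holds with $f_0=g_{\ho}$.
\end{proof}

\end{document}
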